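\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\bL}{\mathbf L}
\newcommand{\bG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbB}{\mathbb B}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oGpd}{\mathbf{oGpd}}
\newcommand{\lcCat}{\mathbf{lcCat}}
\newcommand{\Esite}{\mathbf{Esite}}
\newcommand{\lcSite}{\mathbf{lcGsite}}
\newcommand{\Ecom}{\mathbf{Ecom}}
\newcommand{\lcCom}{\mathbf{lcCom}}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\Etloc}{\mathbf{Et}_{\mathrm{loc}}}
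\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}

\title{\'Etendues as Localizations of Ehresmann Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeWolf and Pronk proved that Ehresmann sites with maximal objects are biequivalent to left-cancellative sites. They also observed that the description of toposes as fractions of sites does not restrict to these sites and \'etendues. We determine what these 2-categories present, with no hypothesis on maximal objects. Inverting the dense functors among the morphisms of Ehresmann sites gives exactly the 2-category of \'etendues, \emph{localic} geometric morphisms and all geometric transformations. Inverting them among the cover-lifting functors gives the \emph{whole} 2-category of \'etendues. The second result is a case of a general theorem which also presents all Grothendieck toposes. We also find the exact range of the original biequivalence, and a necessary and sufficient form of the Comparison Lemma for Ehresmann sites.
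\end{abstract}

\section{Introduction}

\subsection*{Previous results}

An \emph{\'etendue} is a Grothendieck topos $\cE$ with an object $U$ such that $U\to1$ is epic and $\cE/U$ is localic. The \'etendues are the toposes of sheaves on \emph{left-cancellative} sites, those in which every arrow is monic (Rosenthal \cite{R}, Kock and Moerdijk \cite{KM}). They are also the toposes of sheaves on \emph{Ehresmann sites}, which are ordered groupoids with a topology (Lawson and Steinberg \cite{LS}).

DeWolf and Pronk \cite{DP} made Lawson's functors \cite{La} into a 2-adjunction $\bG\dashv\bL$ between left-cancellative categories and ordered groupoids. Their main results are the biequivalences
\begin{equation}\label{eq:DP}
\oGpd_{\max}\simeq\lcCat,\qquad \Esite_{\max}\simeq\lcSite .
\end{equation}
The subscript means that every object lies below a unique maximal object. They also give sufficient conditions for a morphism of Ehresmann sites to induce an equivalence of toposes.

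These results compare two kinds of presentation, but do not recover the maps between \'etendues. For arbitrary sites, toposes can be recovered as a bicategory of fractions; see Ramos Gonz\'alez \cite{RG} for a version with colimit-preserving functors. DeWolf and Pronk remark in \cite[\S6.4]{DP} that this cannot be restricted to left-cancellative sites, since the middle site of a cospan representing a geometric morphism cannot always be taken left cancellative.

In later work, which I know only from conference announcements \cite{DPR}, DeWolf, Pronk and Ramos Gonz\'alez pass to larger classes of sites in which arrows need not be monic. As I recall those announcements, it is from such enlarged classes that they obtain \'etendues by fractions. Earlier, Pronk \cite{P} obtained topological \'etendues, with invertible 2-cells, from \'etale groupoids. For general sites, Caramello \cite{C} uses comma categories to convert morphisms into comorphisms, and characterizes the morphisms that induce equivalences. Caramello and Osmond \cite{CO} describe geometric morphisms by distributors between sites.

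\subsection*{New results}

We keep the original sites, drop the hypothesis on maximal objects, and identify the resulting localizations, including their non-invertible 2-cells.

A 2-cell $f\Rightarrow g$ between geometric morphisms is a natural transformation $f^*\Rightarrow g^*$. Let $\Et$ be the 2-category of \'etendues. Let $\Etloc$ have the same objects, the localic geometric morphisms, and all 2-cells between these. As usual, $\op$ reverses 1-cells and $\co$ reverses 2-cells.

A pseudofunctor $Q\colon\bbS\to\bbT$ is a \emph{localization at} a class $W$ of 1-cells if it sends $W$ to equivalences and, for every bicategory $\bbB$, composition with $Q$ is a biequivalence
\[
\Hom(\bbT,\bbB)\longrightarrow\Hom_W(\bbS,\bbB).
\]
Here $\Hom$ consists of pseudofunctors, pseudonatural transformations and modifications, and $\Hom_W$ is full on the pseudofunctors that send $W$ to equivalences.

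\emph{Dense functors} are those of the classical Comparison Lemma, recalled in Section~\ref{sec:prelim}. A \emph{Morita map} is a morphism or comorphism of sites that induces an equivalence of toposes. A \emph{pseudogroup} is a complete, infinitely distributive inverse monoid, regarded as an Ehresmann site whose covers are the joins.

\begin{mainthm}\label{A}
Let $\bbS$ be $\lcSite$, or $\Esite$, or any full sub-2-category of $\Esite$ containing the pseudogroups, such as $\Esite_{\max}$. Then
\[
\Sh\colon\bbS\longrightarrow\Etloc^{\op}
\]
is a localization at the dense functors, and also at the Morita maps. If only the invertible 2-cells of $\bbS$ are retained, the Morita maps admit a calculus of left fractions.
\end{mainthm}

This identifies the obstruction in \cite[\S6.4]{DP} exactly. Every localic geometric morphism is represented by a single cospan whose middle term is a pseudogroup. No other geometric morphism is represented by a zigzag of any length. The missing morphisms can nevertheless be recovered from the same sites.

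\begin{mainthm}\label{B}
Let $\Ecom$ and $\lcCom$ be the 2-categories of Ehresmann sites and of left-cancellative sites, with comorphisms (cover-lifting functors) as 1-cells. Then
\[
\Sh\colon\Ecom\longrightarrow\Et^{\co}\qquad\text{and}\qquad\Sh\colon\lcCom\longrightarrow\Et^{\co}
\]
are localizations at the dense functors, and also at the Morita maps.

More generally, let $\cK$ be a class of small categories such that $\Gamma\in\cK$ whenever $\Gamma$ is small and has a faithful functor to $C\times D$ with $C,D\in\cK$. Let $\mathbf{Com}_\cK$ be the 2-category of sites on categories in $\cK$, comorphisms and natural transformations. Let $\mathbf{Top}_\cK$ be the full 2-category of toposes having such a site. Then $\Sh\colon\mathbf{Com}_\cK\to\mathbf{Top}_\cK^{\co}$ is a localization at the dense functors, and also at the Morita maps.
\end{mainthm}

For example, the class of all small categories gives all Grothendieck toposes, and the class of preorders gives locales.

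The next result shows that the hypothesis in \eqref{eq:DP} cannot be dropped without localizing. Write $\kappa_\cG\colon\bG\bL\cG\to\cG$ for the counit.

\begin{mainthm}\label{C}
For an ordered groupoid $\cG$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa_\cG$ is an equivalence in $\oGpd$.
\item[(ii)] $\cG$ is equivalent to an object of $\oGpd_{\max}$.
\item[(iii)] For each connected component $\Pi$ of the poset of objects, the diagram of inclusions $\Pi\to\bL\cG$ has a cocone.
\item[(iv)] For every $\cH$, every functor $\bL\cG\to\bL\cH$ is isomorphic to one induced by an ordered functor.
\end{enumerate}
A full sub-2-category of $\oGpd$ containing $\oGpd_{\max}$ admits a biequivalence to $\lcCat$ if and only if all its objects satisfy these conditions. In particular, there is no biequivalence $\oGpd\simeq\lcCat$.
\end{mainthm}

For an object $A$ and a set of objects $I$ of an Ehresmann site, write $A\lhd I$ if the objects that lie below both $A$ and some member of $I$ cover $A$.

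\begin{mainthm}\label{D}
A morphism of Ehresmann sites $m\colon\cG\to\cH$ is a Morita map if and only if, for every object $A$ of $\cG$:
\begin{enumerate}
\item[(E1)] if $I\subseteq{\downarrow}A$ and $mA\lhd m(I)$, then $A\lhd I$;
\item[(E2)] every $B\le mA$ satisfies $B\lhd\{mA' : A'\le A,\ mA'\lhd\{B\}\}$.
\end{enumerate}
\end{mainthm}

Unlike the conditions of \cite{DP}, these are necessary. They involve only the order and the covers, and do not mention the arrows of the groupoids.

Theorems \ref{A} and \ref{B} are the main results. The method of fractions does not suffice for them: once non-invertible 2-cells are included, the relevant axiom of \cite{P} fails in both settings (Section~\ref{sec:examples}).

\section{Preliminaries}\label{sec:prelim}

Sites and ordered groupoids are small, and we assume choice. We suppress the coherence isomorphisms of pseudofunctors. Whiskering is written by juxtaposition and vertical composition by $\circ$.

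\subsection*{Sites}

Write $Y^\sharp$ for the sheafification of a presheaf $Y$, write $y|u$ for the restriction of a section along an arrow $u$, and put $\ell c=C(-,c)^\sharp$. A map of presheaves is \emph{locally bijective} if its sheafification is invertible; equivalently, it is locally injective and locally surjective. We use the following standard facts \cite{C,KM,MM,S}.

\begin{enumerate}
\item[(S1)] A functor $a\colon C\to D$ is a \emph{morphism of sites} (covering preserving and covering flat) if and only if $\ell a\cong F\ell$ for an inverse image functor $F\colon\Sh C\to\Sh D$. Transformations between inverse image functors on $\Sh C$ correspond bijectively to transformations between their composites with $\ell$.

\item[(S2)] A functor $a\colon C\to D$ is a \emph{comorphism} if, for every covering sieve $S$ on $ac$, the sieve $\{u: a(u)\in S\}$ covers $c$. Restriction along $a$ then preserves locally bijective maps, and $a^*Y=(Y\circ a)^\sharp$ is the inverse image of a geometric morphism $\Sh C\to\Sh D$. A transformation $\alpha\colon a\Rightarrow b$ induces $\alpha^*\colon b^*\Rightarrow a^*$.

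\item[(S3)] A functor $a\colon C\to D$ is \emph{dense} if:
\begin{enumerate}
\item[(D0)] a family with common codomain covers if and only if its image covers;
\item[(D1)] every object of $D$ is covered by objects of the form $ac$;
\item[(D2)] for $g\colon ac\to ac'$ there are a cover $(u_i)$ of $c$ and arrows $g_i$ into $c'$ with $g\,a(u_i)=a(g_i)$;
\item[(D3)] parallel arrows with the same image agree on a cover of their domain.
\end{enumerate}
Dense functors are closed under composition. A dense functor is both a morphism and a comorphism, and in both roles it is a Morita map. This is the Comparison Lemma; see \cite{KM}, \cite[\S11]{S} and \cite{C}.
\end{enumerate}

The functor $\ell\colon C\to\Sh C$ satisfies (D0)--(D3), the covers in a topos being the epimorphic families.

\begin{lemma}\label{lem:induced}
Let $a\colon C\to D$ be a functor from a small category to a site or a topos. Define covers in $C$ by (D0), and suppose that (D1)--(D3) hold. Then the covering sieves form a topology. If $D$ is a topos, there is an equivalence $K\colon\Sh C\to D$ with $K\ell\cong a$.
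\end{lemma}

\begin{proof}
Identities cover and covers compose, so only stability needs proof. Let $S$ cover $c$ and let $g\colon c'\to c$. The arrows $h$ such that $a(g)h$ factors through some $a(s)$, $s\in S$, cover $ac'$. By (D1) and two applications of (D2), there is a cover $(h_i)$ of $c'$ with $a(gh_i)=a(s_ik_i)$ for some $s_i\in S$ and $k_i$. By (D3) we can refine it so that $gh_i=s_ik_i$. Hence $g^*S$ covers. The last claim is the Comparison Lemma.
\end{proof}

\subsection*{Ordered groupoids}

An \emph{ordered groupoid} $\cG$ is a groupoid with a partial order on its arrows, preserved by composition and inversion, in which each $g\colon A\to B$ has a unique restriction $g|_{A'}\le g$ to each $A'\le A$. The left-cancellative category $\bL\cG$ has the same objects. Its arrows $A\to B$ are formal composites $A\xrightarrow{g}B'\le B$, composed by restriction.

The isomorphisms of $\bL\cG$ are the arrows of $\cG$. Every arrow factors uniquely as an isomorphism followed by an \emph{inclusion} $B'\le B$. Consequently:
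\begin{equation}\label{eq:incl}
\text{if $i$ and $iu$ are inclusions, then so is $u$.}
\end{equation}
We have $g\le h$ exactly when $g$ and $h$ form a commutative square with two inclusions. So ordered functors $\cG\to\cH$ are the same as inclusion-preserving functors $\bL\cG\to\bL\cH$.

The 2-cells of $\oGpd$ are the $\Lambda$-transformations of \cite{DP}, that is, composites $a\cong b'\le b$ with $b'$ an ordered functor. These are exactly the natural transformations $\bL a\Rightarrow\bL b$. Indeed, factor each component of such a transformation and conjugate $a$ by the resulting isomorphisms. This gives the unique possible $b'$, and $b'$ preserves inclusions by \eqref{eq:incl}. Thus $\bL$ is locally fully faithful.

By \cite[\S5]{DP}, $\bL$ has a left 2-adjoint $\bG$ with values in $\oGpd_{\max}$, and the unit $\eta_C\colon C\to\bL\bG C$ is an equivalence. By a triangle identity, $\bL\kappa_\cG$ is an equivalence too.

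Sieves on $A$ in $\bL\cG$ correspond to order ideals of ${\downarrow}A$, and Ehresmann topologies on $\cG$ correspond to Grothendieck topologies on $\bL\cG$, with the same sheaves \cite{LS}. We call an ordered functor $a$ a morphism, a comorphism, or dense when $\bL a$ is so. For morphisms this is the notion of \cite[\S6.3]{DP}, whose hv-cones are the cones in $\bL\cG$. Comorphisms are the ordered functors satisfying condition (ES.4) of \cite{DP}.

\section{The range of the biequivalence}

\begin{proof}[Proof of Theorem \ref{C}]
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $s\colon\cG\to\cH$ and $r\colon\cH\to\cG$ satisfy $1\cong rs$, with $\cH$ in $\oGpd_{\max}$. Comparable objects of $\cH$ lie below the same maximal object, so all of $s(\Pi)$ lies below one object $Z$. The arrows $A\cong rsA\le rZ$ form a cocone.

(iii)$\Rightarrow$(iv). Let $F\colon\bL\cG\to\bL\cH$, and choose a cocone $(\lambda_A)$ on each component. Factor $F\lambda_A=i_A\alpha_A$ with $\alpha_A$ invertible and $i_A$ an inclusion. Let $F'$ be the conjugate of $F$ by the $\alpha_A$. For an inclusion $j\colon A\to B$ we have $i_BF'(j)=i_A$, so $F'(j)$ is an inclusion by \eqref{eq:incl}.

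(iv)$\Rightarrow$(i). A quasi-inverse of $\bL\kappa_\cG$ is isomorphic to some $\bL s$. Since $\bL$ is locally fully faithful, $s$ is a pseudo-inverse of $\kappa_\cG$.

Now let $\bbS\supseteq\oGpd_{\max}$ be a full sub-2-category. If its objects satisfy (iv), then $\bL\colon\bbS\to\lcCat$ is a local equivalence, and $\eta$ shows that it is a biequivalence. Conversely, suppose that some biequivalence exists. In $\lcCat$, the hom-functor out of a biterminal object reflects equivalences, so the same holds in $\bbS$. The one-arrow groupoid $1$ is terminal in $\bbS$, and $\bbS(1,-)\cong\bL$. Hence $\kappa_\cG$ is an equivalence for each $\cG$ in $\bbS$.

Finally, the poset with $0<x$, $0<y$ and no other relations, regarded as an ordered groupoid with only identity arrows, violates (iii).
\end{proof}

If one adds an isomorphism $y\to x$ to this last example, restricting to the identity of $0$, then (iii) holds with vertex $x$. So (iii) is strictly weaker than membership of $\oGpd_{\max}$.

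\section{A criterion for localization}

Let $Q\colon\bbS\to\bbT$ be a pseudofunctor between 2-categories that is surjective on objects up to equivalence. Let $W$ be the class of 1-cells that $Q$ sends to equivalences, and $\Sigma$ the class of 2-cells that it sends to invertible 2-cells. We begin with a form of Pronk's criterion.

\begin{lemma}\label{lem:pronk}
Suppose that a class $\mathcal O$ of objects of $\bbS$ satisfies:
\begin{enumerate}
\item[(F1)] for each $f\colon QC\to QD$ there are $v\colon E\to C$ in $W$, with $E\in\mathcal O$, and $a\colon E\to D$ such that $Qa\cong f\,Qv$;
\item[(F2)] $\bbS(E,D)\to\bbT(QE,QD)$ is fully faithful whenever $E\in\mathcal O$.
\end{enumerate}
Then $W$ admits a calculus of right fractions. If $\mathcal O$ contains all objects, $Q$ is a localization at $W$.
\end{lemma}

\begin{proof}
We check the axioms of \cite[\S2.1]{P}. Clearly $W$ contains the equivalences and is closed under composition and isomorphism. Given $w\in W$ and $g$ with the same codomain, apply (F1) to $(Qw)^{-1}Qg$ and lift the isomorphism by (F2). This gives an Ore square with vertex in $\mathcal O$.

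For the remaining axiom, BF4, let $\alpha\colon wa\Rightarrow wb$ with $w\in W$. Let $\theta\colon Qa\Rightarrow Qb$ be the unique 2-cell with $(Qw)\theta=Q\alpha$. By (F1) there is $v\in W$ from an object of $\mathcal O$ to the domain of $a$. By (F2) there is $\beta\colon av\Rightarrow bv$ with $Q\beta=\theta\,Qv$. Then $w\beta=\alpha v$, and $\beta$ is invertible if $\alpha$ is. Any other solution $(v',\beta')$ has $Q\beta'=\theta\,Qv'$. On an Ore square with vertex in $\mathcal O$, any two solutions are therefore compatible after applying $Q$, by interchange. They are then compatible by (F2).

The last statement is \cite[Theorem 21 and Proposition 24]{P}: an essentially surjective, locally fully faithful pseudofunctor that inverts $W$ and satisfies (F1) induces a biequivalence from the bicategory of fractions.
\end{proof}

The following extension allows $Q$ to invert 2-cells as well.

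\begin{prop}\label{prop:crit}
Let $W_0,V\subseteq W$, where $V$ contains the identities and is closed under composition. Assume the following.
\begin{enumerate}
\item[(L0)] Every pseudofunctor on $\bbS$ that sends $W_0$ to equivalences sends $V$ to equivalences and $\Sigma$ to invertible 2-cells.
\item[(L1)] For each $f\colon QC\to QD$ there are $v\in V$ and a 1-cell $a$ with $Qa\cong f\,Qv$.
\item[(L2)] For $a,b\colon C\to D$ and $\theta\colon Qa\Rightarrow Qb$, there are $v\in V$, $\sigma\colon k\Rightarrow av$ in $\Sigma$, and $\tau\colon k\Rightarrow bv$ with $Q\tau=(\theta\,Qv)\circ Q\sigma$.
\item[(L3)] For $\alpha,\beta\colon a\Rightarrow b$ with $Q\alpha=Q\beta$, there are $v\in V$ and $\sigma\colon k\Rightarrow av$ in $\Sigma$ with $(\alpha v)\circ\sigma=(\beta v)\circ\sigma$.
\end{enumerate}
Then $Q$ is a localization at $W_0$ and at $W$.
\end{prop}

\begin{proof}
Let $\bbS'$ have the objects and 1-cells of $\bbS$, its 2-cells $a\Rightarrow b$ being the 2-cells $Qa\Rightarrow Qb$. Then $Q$ factors as $\bbS\xrightarrow{I}\bbS'\to\bbT$. The second pseudofunctor is a localization at $W$ by Lemma~\ref{lem:pronk}. So it suffices to prove that restriction along $I$ is an isomorphism
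\[
\Hom_W(\bbS',\bbB)\longrightarrow\Hom_{W_0}(\bbS,\bbB).
\]
This also gives $\Hom_W(\bbS,\bbB)=\Hom_{W_0}(\bbS,\bbB)$.

Fix $P$ in $\Hom_{W_0}(\bbS,\bbB)$. A \emph{zigzag} is an arrow of an ordinary localization $\bbS(C,D)[\Sigma^{-1}]$. Whiskering preserves $\Sigma$, so zigzags can be whiskered. By (L0), both $I$ and $P$ extend to zigzags, compatibly with whiskering.

\smallskip\noindent\emph{Step 1: parallel zigzags with $Iz=Iz'$ satisfy $Pz=Pz'$.}
Say that something holds \emph{eventually} if it holds after precomposing all the data with a member of $V$. We may make finitely many such precompositions in succession.

Let $\tau\colon a\Rightarrow b$, and let $\sigma\colon b'\Rightarrow b$ be in $\Sigma$. By (L2) for $(I\sigma)^{-1}\circ I\tau$, there are eventually $\sigma'\in\Sigma$ and $\tau'$ with $I(\sigma\circ\tau')=I(\tau\circ\sigma')$. By (L3) we can eventually arrange that $\sigma\circ\tau'=\tau\circ\sigma'$, so that $\sigma^{-1}\circ\tau=\tau'\circ\sigma'^{-1}$. By induction on length, every zigzag is eventually of the form $\tau\circ\sigma^{-1}$.

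Apply this to $z$, and then to $z'\circ\sigma$. Eventually there is $\rho\in\Sigma$ such that $z\circ\rho$ and $z'\circ\rho$ are both represented by 2-cells of $\bbS$. These have the same image under $I$, so (L3) gives $zv=z'v$ for some $v\in V$. Since $Pv$ is an equivalence, $Pz=Pz'$.

\smallskip\noindent\emph{Step 2: $P$ extends uniquely to $\bbS'$.}
Let $\theta\colon a\Rightarrow b$ in $\bbS'$. By (L2), choose $v\in V$ and a zigzag $z$ with $Iz=\theta v$. Define $P'\theta$ to be the unique 2-cell with $(P'\theta)Pv=Pz$. Any extension must satisfy this equation. We claim that for \emph{every} 1-cell $g$ and zigzag $z'$ from $ag$ to $bg$,
\begin{equation}\label{eq:char}
Iz'=\theta g\quad\Longrightarrow\quad Pz'=(P'\theta)Pg .
\end{equation}
Apply (L1) to $(Qv)^{-1}Qg$, and (L2) to the resulting isomorphism. This gives $v'\in V$, a 1-cell $h$, and a zigzag $y=\tau\circ\sigma^{-1}$ from $vh$ to $gv'$ with $Iy$ invertible. Thus $\tau\in\Sigma$ and $y$ is invertible. By interchange in $\bbS'$, the zigzags $(z'v')\circ(ay)$ and $(by)\circ(zh)$ have the same image under $I$. Step 1 and interchange in $\bbB$ give
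\[
(Pz'\,Pv')\circ(Pa\,Py)=(Pb\,Py)\circ(P'\theta\,Pv\,Ph)=(P'\theta\,Pg\,Pv')\circ(Pa\,Py).
\]
Cancelling $Pa\,Py$ and then $Pv'$ proves \eqref{eq:char}.

By \eqref{eq:char}, $P'\theta$ is independent of the choices, and $P'I=P$. Two composable 2-cells are represented by zigzags after one and the same $v$, so $P'$ preserves vertical composition. If $Iz=\theta v$ then $I(hz)=h\theta v$, so $P'(h\theta)=Ph\,P'\theta$. If $Iz'=\theta gv$ with $v\in V$, then
\[
P'(\theta g)\,Pv=Pz'=P'\theta\,Pg\,Pv,
\]
so $P'(\theta g)=P'\theta\,Pg$. Hence $P'$ is a pseudofunctor, with the same coherence isomorphisms as $P$.

\smallskip\noindent\emph{Step 3: $P'$ inverts $W$.}
Let $w\in W$. By (L1) for $(Qw)^{-1}$, there is $q$ such that $wq$ is isomorphic in $\bbS'$ to a member of $V$. Then $q\in W$, so likewise some $qq'$ is isomorphic to a member of $V$. Thus $Pq$ has both a left and a right pseudo-inverse. So $Pq$, and hence $Pw$, is an equivalence.

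\smallskip\noindent\emph{Step 4: transformations.}
Let $\xi\colon P_1\Rightarrow P_2$ be a 1-cell of $\Hom_{W_0}(\bbS,\bbB)$. Its structure isomorphisms $\xi_a$ are natural for 2-cells of $\bbS$, hence for zigzags. Given $\theta$ in $\bbS'$, they are therefore natural for some $\theta v$ with $v\in V$. The equation for $\theta v$ is the equation for $\theta$, whiskered with the equivalence $P_1v$ and pasted with the isomorphism $\xi_v$. So the equation for $\theta$ holds, and $\xi$ is pseudonatural on $\bbS'$. The modification axiom does not involve 2-cells of the domain.
\end{proof}

\section{Comorphisms: proof of Theorem \ref{B}}

\subsection*{The graph of a geometric morphism}

The following construction is a version, for distributors as in \cite{CO}, of Caramello's comma site \cite[\S3.4]{C}.

Let $f\colon\Sh C\to\Sh D$ be a geometric morphism. A \emph{model} of $f$ is a functor $M\colon C^{\op}\times D\to\mathbf{Set}$ together with natural maps
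\[
M(c,d)\to(f^*\ell d)(c),\qquad x\mapsto[x],
\]
such that each $M(-,d)\to f^*\ell d$ is locally bijective. Every $f$ has a model, namely $M(c,d)=(f^*\ell d)(c)$. We write $vxu$ for the action on $x$ of an arrow $u$ of $C$ and an arrow $v$ of $D$.

The category $\Gamma(M)$ has as objects the triples $(c,d,x)$ with $x\in M(c,d)$. An arrow $(c',d',x')\to(c,d,x)$ is a pair $(u\colon c'\to c,\ v\colon d'\to d)$ with $xu=vx'$. Let $p$ and $q$ be the projections to $C$ and $D$. They are jointly faithful, so $\Gamma(M)\in\cK$ if $C,D\in\cK$. Declare a family to cover if its image under $p$ covers.

For a presheaf $Y$ on $D$ and an object $e=(c,d,x)$, define
\[
\varphi_e\colon Y(d)\to(f^*Y^\sharp)(c),\qquad \varphi_e(y)=f^*(y)\circ[x].
\]
Here we regard $y$ as a map $\ell d\to Y^\sharp$, and $[x]$ as a map $\ell c\to f^*\ell d$. This is natural in $e$ and $Y$.

\begin{lemma}\label{lem:graph}
$\Gamma(M)$ is a site, $p$ is dense, $q$ is a comorphism, and $\varphi$ induces an isomorphism $q^*\cong p^*f^*$.
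\end{lemma}

\begin{proof}
Let $Z$ be a presheaf on $D$ and let $z\in(f^*Z^\sharp)(c)$. The maps $\zeta\colon\ell d'\to Z^\sharp$, for $\zeta\in Z(d')$, form an epimorphic family, and $f^*$ preserves such families. Since $[-]$ is locally surjective, $c$ is covered by arrows $u\colon c'\to c$ such that
\begin{equation}\label{eq:lift}
z|u=f^*(\zeta)\circ[x']\quad\text{for some }d',\ \zeta\in Z(d'),\ x'\in M(c',d').
\end{equation}
The case $Z=1$ gives (D1) for $p$.

Now fix $e=(c,d,x)$, and suppose we also have $\nu\colon Z\to D(-,d)$ with $f^*(\nu^\sharp)(z)=[x]$. Put $v=\nu(\zeta)$. Then \eqref{eq:lift} gives $[xu]=[vx']$. Since $[-]$ is locally injective, we can refine the cover so that $xu=vx'$. The pairs $(u,v)\colon(c',d',x')\to e$ then cover $e$. Taking for $Z$ first a sieve on $d$, and then $D(-,d)\times Y$, we obtain:
\begin{enumerate}
\item[(a)] If $S$ is a sieve on $d$ and $[x]$ factors through $f^*S^\sharp$, then the arrows $(u,v)$ into $e$ with $v\in S$ cover $e$.
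\item[(b)] If $z\in(f^*Y^\sharp)(c)$, then $e$ is covered by arrows $(u,v)\colon e'\to e$ such that $z|u$ is in the image of $\varphi_{e'}$.
\end{enumerate}
Sheafification and $f^*$ preserve equalizers, so (a) implies:
\begin{enumerate}
\item[(c)] If $\varphi_e(y)=\varphi_e(y')$, then $e$ is covered by arrows $(u,v)$ with $y|v=y'|v$.
\end{enumerate}

Let $e_1=(c_1,d_1,x_1)$ and $Y=D(-,d_1)$. For (D2), take $g\colon c\to c_1$ and apply (b) to $[x_1g]$. We get a cover by arrows $(u,v)\colon e'=(c',d',x')\to e$, each with some $v_1\colon d'\to d_1$ such that $[x_1gu]=[v_1x']$. After refining by arrows of the form $(u',1)$ we have $x_1gu=v_1x'$. Then $(gu,v_1)$ is an arrow $e'\to e_1$, as required. For (D3), parallel arrows $(g,v_1),(g,v_2)\colon e\to e_1$ satisfy $v_1x=v_2x$, so (c) applies.

By Lemma~\ref{lem:induced}, $\Gamma(M)$ is a site and $p$ is dense. Statement (a) for covering sieves says that $q$ is a comorphism. For a sheaf $Y$, (b) and (c) say that $\varphi\colon Y\circ q\to(f^*Y)\circ p$ is locally bijective.
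\end{proof}

\subsection*{Verification of the criterion}

Let $Q=\Sh\colon\mathbf{Com}_\cK\to\mathbf{Top}_\cK^{\co}$, and let $W_0$ be the class of dense functors. Let $V$ consist of the comorphisms $v$ for which there is a 2-cell $w\Rightarrow v$ in $\Sigma$ with $w$ dense. Then $W_0\subseteq V\subseteq W$. The class $V$ is closed under composition, because $\Sigma$ is closed under horizontal composition.

For a comorphism $a\colon C\to D$, a sheaf $Y$ on $D$, and $y\in Y(ac)$, write $\langle y\rangle_a$ for the image of $y$ in $(a^*Y)(c)$. We use two kinds of model.

First, by (S2) the map
\begin{equation}\label{eq:Ma}
D(a-,d)\to a^*\ell d,\qquad r\mapsto\langle\ell r\rangle_a,
\end{equation}
is locally bijective. So $M_a(c,d)=D(ac,d)$ is a model of $Qa$.

Second, let $M\colon C^{\op}\times C\to\mathbf{Set}$ have a natural map $\pi\colon M\to C(-,-)$ such that each $M(-,c)\to C(-,c)$ is locally bijective. We call $M$ a \emph{refinement} of $C$. It is a model of the identity of $\Sh C$. The arrows $\pi(x)$ form a transformation $\iota\colon p\Rightarrow q$ on $\Gamma(M)$, and $\iota^*$ is the map induced by $\varphi$. By Lemma~\ref{lem:graph},
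\begin{equation}\label{eq:ref}
\iota\in\Sigma\quad\text{and}\quad q\in V.
\end{equation}

\smallskip\noindent\textbf{(L0).}
Let $P$ invert dense functors, and let $\sigma\colon a\Rightarrow b$ be in $\Sigma$. Define
\[
s\colon C\to\Gamma(M_a),\qquad s(c)=(c,bc,\sigma_c),\quad s(u)=(u,b(u)).
\]
We claim that $s$ is a comorphism. Precomposition with $\sigma$ is a locally bijective map $D(b-,d)\to D(a-,d)$, since its sheafification is $\sigma^*_{\ell d}$.

Let $S$ be a covering sieve on $s(c)$, and let $(u,v)\colon(c',d,x)\to s(c)$ be in $S$. Thus $vx=\sigma_c\,a(u)$. By local surjectivity, $c'$ is covered by arrows $u'\colon c''\to c'$ with $x\,a(u')=r\sigma_{c''}$ for some $r\colon bc''\to d$. Then
\[
vr\sigma_{c''}=\sigma_c\,a(uu')=b(uu')\sigma_{c''}.
\]
By local injectivity we may refine the cover so that $vr=b(uu')$. Now $(u',r)$ is an arrow $s(c'')\to(c',d,x)$, and $s(uu')=(u,v)(u',r)\in S$. The arrows $uu'$ obtained in this way cover $c$, which proves the claim.

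The case $\sigma=1_a$ shows that $s_0(c)=(c,ac,1)$ also defines a comorphism. The arrows $(1,\sigma_c)$ form a 2-cell $\rho\colon s_0\Rightarrow s$ with $p\rho=1$ and $q\rho=\sigma$. Since $Pp$ is an equivalence, $P\rho$ is invertible, and hence so is $P\sigma$. It follows that $P$ also inverts $V$.

\smallskip\noindent\textbf{(L1).}
This is Lemma~\ref{lem:graph}, with $v=p$ and $a=q$.

\smallskip\noindent\textbf{(L2).}
A 2-cell $Qa\Rightarrow Qb$ is a transformation $\theta\colon b^*\Rightarrow a^*$. Let $M(c',c)$ be the set of pairs $(u\colon c'\to c,\ r\colon ac'\to bc)$ such that
\begin{equation}\label{eq:theta}
\theta_Y(\langle y\rangle_b)|u=\langle y|r\rangle_a\qquad\text{for all sheaves $Y$ and all $y\in Y(bc)$.}
\end{equation}
This is a functor, with $v(u,r)u'=(vuu',\,b(v)\,r\,a(u'))$.

By naturality in $Y$, it is enough to impose \eqref{eq:theta} for $Y=\ell bc$ and $y=1$. There it reads $t_c|u=\langle\ell r\rangle_a$, where $t_c=\theta(\langle1\rangle_b)$. So $M(-,c)\to C(-,c)$ is the pullback of \eqref{eq:Ma}, with $d=bc$, along $t_c\colon C(-,c)\to a^*\ell bc$. Hence $M$ is a refinement of $C$.

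On $\Gamma(M)$, the arrows $r$ form a transformation $\tau\colon ap\Rightarrow bq$. Put $\sigma=a\iota\colon ap\Rightarrow aq$. By \eqref{eq:ref}, $\sigma\in\Sigma$ and $q\in V$. It remains to check that
\[
\tau^*=\sigma^*\circ q^*\theta\colon\ q^*b^*Y\to p^*a^*Y .
\]
Since $q^*b^*Y=(Y\circ bq)^\sharp$, it suffices to check this on the section at $(c',c,(u,r))$ given by an element $y\in Y(bc)$. The left side sends it to $\langle\langle y|r\rangle_a\rangle_p$. The right side sends it to $\langle\theta_Y(\langle y\rangle_b)|u\rangle_p$. These agree by \eqref{eq:theta}.

\smallskip\noindent\textbf{(L3).}
Let $\alpha,\beta\colon a\Rightarrow b$ satisfy $\alpha^*=\beta^*$. Put
\[
M(c',c)=\{u\colon c'\to c \mid \alpha_c\,a(u)=\beta_c\,a(u)\}.
\]
By naturality of $\alpha$ and $\beta$, this is a subfunctor of $C(-,-)$. Evaluating $\alpha^*=\beta^*$ at $\langle1\rangle_b$ gives $\langle\ell\alpha_c\rangle_a=\langle\ell\beta_c\rangle_a$. By local injectivity of \eqref{eq:Ma}, $M(-,c)$ is a covering sieve. So $M$ is a refinement, and on $\Gamma(M)$ we have $(\alpha q)\circ(a\iota)=(\beta q)\circ(a\iota)$. With \eqref{eq:ref}, this is (L3).

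\medskip
Proposition~\ref{prop:crit} now proves the general part of Theorem~\ref{B}. Faithful functors reflect monomorphisms, so we may take $\cK$ to be the left-cancellative categories. Then $\mathbf{Top}_\cK=\Et$ by \cite{R,KM}, which gives the statement for $\lcCom$.

Finally, for a left-cancellative site $C$, give $\bG C$ the topology transported along the equivalence $\eta_C$. Then $\bG$ and $\bL$ are 2-functors between $\lcCom$ and $\Ecom$, and the components of $\eta\colon1\Rightarrow\bL\bG$ and $\kappa\colon\bG\bL\Rightarrow1$ are dense. So composition with $\bL$ and composition with $\bG$ are mutually inverse biequivalences between $\Hom_{W_0}(\lcCom,\bbB)$ and $\Hom_{W_0}(\Ecom,\bbB)$. The same holds with $W$ in place of $W_0$. The statement for $\Ecom$ follows.\qed

\section{Morphisms: proof of Theorem \ref{A}}

A geometric morphism $f\colon\cF\to\cE$ is \emph{localic} if the subobjects of the objects $f^*X$ generate $\cF$. Localic morphisms are closed under composition \cite[A4.6]{J}. In this section $\bbT=\Etloc^{\op}$. We regard its 1-cells as inverse image functors, and write $Q=\Sh$.

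\begin{lemma}\label{lem:localic}
A morphism of sites $a\colon C\to D$, with $D$ left cancellative, induces a localic geometric morphism.
\end{lemma}

\begin{proof}
By covering flatness for the empty diagram, every object of $D$ is covered by objects $d$ having an arrow $d\to ac$. This arrow is monic, so $\ell d$ is a subobject of $\ell ac\cong(Qa)(\ell c)$.
\end{proof}

Thus $Q$ takes values in $\bbT$. By \eqref{eq:DP}, the case of $\lcSite$ reduces to that of $\Esite_{\max}$. From now on $\bbS$ is a full sub-2-category of $\Esite$ containing the pseudogroups.

\subsection*{Atlases and pseudogroups}

Call an object $U$ of a topos $\cF$ \emph{torsion-free} if $\cF/U$ is localic. Equivalently, for every $X\to U$ there is an epimorphic family $X_i\to X$ whose composites to $U$ are monic. An \emph{atlas} is a torsion-free $U$ with $U\to1$ epic. We need three elementary facts; compare \cite{KM}.
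\begin{enumerate}
\item[(T1)] In a left-cancellative site, each $\ell c$ is torsion-free. Indeed, a map into $\ell c$ is locally of the form $\ell g$, which is monic.
\item[(T2)] A union of torsion-free subobjects is torsion-free. To see this, pull the union back along the given map.
\item[(T3)] If $f\colon\cF\to\cE$ is localic, then $f^*$ preserves torsion-free objects, and hence atlases. Indeed, a subobject of $f^*X$ with a map to $f^*U$ embeds in $f^*(X\times U)$ over $f^*U$. So $\cF/f^*U\to\cE/U$ is localic, and we compose with $\cE/U\to\mathbf{Set}$.
\end{enumerate}

For an atlas $U$ of $\cF$, let $\cP(U)$ be the pseudogroup of partial automorphisms of $U$. As an ordered groupoid, it consists of the subobjects of $U$ and the isomorphisms between them, ordered by restriction. So $\bL\cP(U)$ consists of the subobjects of $U$ and all monomorphisms between them. This is essentially the site of \cite{KM}. Let $H\colon\bL\cP(U)\to\cF$ be the inclusion. It is faithful and full on isomorphisms, but in general not full.

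\begin{lemma}\label{lem:pseudo}
Let $U$ be an atlas of $\cF$, and let $\cG$ be an Ehresmann site.
\begin{enumerate}
\item[(a)] There is an equivalence $K_U\colon\Sh\cP(U)\to\cF$ with $K_U\ell\cong H$.
\item[(b)] An ordered functor $a\colon\cG\to\cP(U)$ is a morphism if and only if $Ha\cong F\ell$ for an inverse image functor $F$. In that case $F\cong K_U\,Qa$.
\item[(c)] For two such morphisms $a,b$, every isomorphism $Qa\cong Qb$ comes from a unique isomorphism $a\cong b$.
\item[(d)] Every morphism $a\colon\cG\to\cP(U)$ that is a Morita map is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:induced}; the covers defined by (D0) are the joins. Any $X$ is covered by $X\times U$, hence by objects embedding in $U$, which gives (D1). Let $g\colon A\to B$ be a map between subobjects of $U$. Cover $A$ by maps $u_i$ such that $gu_i$ is monic. Then the $u_i$ are monic too, which gives (D2). Condition (D3) holds since $H$ is faithful.

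Parts (b) and (c) follow from (a) and (S1), since $H$ is faithful and full on isomorphisms.

(d) We may identify $\cF$ with $\Sh\cG$ and $Ha$ with $\ell$. Then (D0), (D2) and (D3) for $a$ follow from the same properties of $\ell$. A subobject $A\subseteq U$ is covered by maps $\ell B\to A$. Each of these is monic on the members of a family of subobjects covering $\ell B$. Every subobject of $\ell B$ is a union of objects $\ell B'$ with $B'\le B$. So $A$ is covered by monomorphisms $\ell B'\to A$, which is (D1).
\end{proof}

\begin{lemma}\label{lem:cospan}
Let $\cG_1,\cG_2$ be Ehresmann sites, and let $F_j\colon\Sh\cG_j\to\cF$ be 1-cells of $\bbT$. There are an atlas $U$ of $\cF$ and morphisms $g_j\colon\cG_j\to\cP(U)$ with $F_j\cong K_U\,Qg_j$.
\end{lemma}

\begin{proof}
For an Ehresmann site $\cG$, let $Z(A)$ be the set of arrows of $\cG$ with domain $A$. This is a presheaf on $\bL\cG$: the arrow $A'\xrightarrow{h}B\le A$ acts by $g\mapsto g|_B\,h$. It is the analogue of the Sch\"utzenberger object of an inverse semigroup; compare \cite{FLS}.

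The element $1_A$ gives a map $\bL\cG(-,A)\to Z$, which sends $A'\xrightarrow{h}B\le A$ to $h$. These maps are injective, jointly surjective, and compatible with inclusions. So $U_\cG=Z^\sharp$ is a union of subobjects $\ell A$, embedded compatibly with inclusions. The objects $\ell A$ cover $1$, so $U_\cG$ is an atlas by (T1) and (T2).

By (T2) and (T3), $U=F_1U_{\cG_1}+F_2U_{\cG_2}$ is an atlas of $\cF$. Let $g_jA$ be the image of the monomorphism $F_j\ell A\to U$, and transport the action of $F_j\ell$ on arrows to these images. The resulting functor $\bL\cG_j\to\bL\cP(U)$ preserves inclusions, and $Hg_j\cong F_j\ell$. Now apply Lemma~\ref{lem:pseudo}(b).
\end{proof}

When $F_2$ is the identity, $g_2$ is dense by Lemma~\ref{lem:pseudo}(d). This gives the cospan promised in the introduction.

\subsection*{Invertible 2-cells}

Let $\bbS_0$ and $\bbT_0$ be obtained by discarding the non-invertible 2-cells, and let $Q_0\colon\bbS_0\to\bbT_0$ be the restriction of $Q$. It is essentially surjective by Lemma~\ref{lem:pseudo}(a).

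Consider $Q_0^{\op}$. Lemmas \ref{lem:cospan} and \ref{lem:pseudo}(c) give (F1) and (F2) for the class of sites $\cP(U)$. By Lemma~\ref{lem:pronk}, the Morita maps admit a calculus of left fractions in $\bbS_0$.

Proposition~\ref{prop:crit} also applies to $Q_0^{\op}$, with $V=W_0$ the dense functors. Condition (L0) is trivial, and (L1) is the cospan above. Conditions (L2) and (L3) hold with $\sigma$ an identity: compose with a dense functor into some $\cP(U)$, and use Lemma~\ref{lem:pseudo}(c). Hence
\begin{equation}\label{eq:core}
Q_0\text{ is a localization at the dense functors and at the Morita maps.}
\end{equation}

\subsection*{Arbitrary 2-cells}

The components of a 2-cell of $\bbT$ need not be monic, so they need not be arrows of any $\bL\cP(U)$. We handle this by encoding 2-cells as 1-cells into diagram toposes. Let $\cF^{[n]}$ be the topos of chains $X_0\to\dots\to X_n$ in $\cF$, and let $\Delta\colon\cF\to\cF^{[n]}$ be the constant functor.

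\begin{lemma}\label{lem:chain}
Let $F_0\Rightarrow\dots\Rightarrow F_n\colon\cE\to\cF$ be a chain of 2-cells in $\bbT$. The induced functor $F\colon\cE\to\cF^{[n]}$ is the inverse image of a localic morphism. In particular, if $U$ is an atlas of $\cF$, then $\Delta U$ is an atlas of $\cF^{[n]}$.
\end{lemma}

\begin{proof}
The functor $F$ preserves colimits and finite limits. The left adjoint of evaluation at $i$ sends $X$ to the chain $X_{(i)}$ that is $0$ in degrees below $i$ and $X$ in the other degrees. These chains generate $\cF^{[n]}$.

Let $Z$ be an atlas of $\cE$. Then $F_iZ\to1$ is epic and $F_nZ$ is torsion-free. So any $X$ is covered by objects $X'$ having a map $X'\to F_iZ$ whose composite to $F_nZ$ is monic. The transpose $X'_{(i)}\to FZ$ is then monic, and the $X'_{(i)}$ cover $X_{(i)}$. This proves the first claim. For the second, take the chain of identities and use (T3).
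\end{proof}

The objects of $\cP(\Delta U)$ are the chains $A_0\le\dots\le A_n$ of subobjects of $U$. By Lemma~\ref{lem:pseudo}(b), the projections
\[
e_0\le\dots\le e_n\colon\cP(\Delta U)\to\cP(U)
\]
are morphisms. Under $K_{\Delta U}$ and $K_U$ they induce the evaluations $\cF^{[n]}\to\cF$, and the inequalities induce the canonical transformations between these.

Let $P\colon\bbS\to\bbB$ invert dense functors. By \eqref{eq:core}, $P$ inverts Morita maps, and $P|_{\bbS_0}\simeq RQ_0$ for some $R\colon\bbT_0\to\bbB$. Transporting the action of $P$ on 2-cells along this equivalence, we may assume that $P|_{\bbS_0}=RQ_0$. We now extend $R$ to $\bbT$.

A \emph{presentation} of a 2-cell $\theta\colon F\Rightarrow F'\colon\cE\to\cF$ of $\bbT$ consists of:
\begin{itemize}
\item a 2-cell $\alpha\colon a\Rightarrow a'\colon\cG\to\cH$ of $\bbS$;
\item a 1-cell $J\colon\cE\to Q\cG$ of $\bbT$ and an equivalence $K\colon Q\cH\to\cF$;
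\item isomorphisms $F\cong K(Qa)J$ and $F'\cong K(Qa')J$ that identify $\theta$ with $K(Q\alpha)J$.
\end{itemize}
Its \emph{value} is the 2-cell $RF\Rightarrow RF'$ obtained from $(RK)(P\alpha)(RJ)$ by means of the $R$-images of the two isomorphisms. Since $P$ is a pseudofunctor that agrees with $RQ_0$ on $\bbS_0$, the following moves preserve the value. In each of them the two isomorphisms are adjusted accordingly.
\begin{enumerate}
\item[(M1)] Replace $J$ or $K$ by an isomorphic 1-cell.
\item[(M2)] Compose $\alpha$ with an invertible 2-cell of $\bbS$.
\item[(M3)] Replace $(K,\alpha g,J)$ by $(K,\alpha,(Qg)J)$, or replace $(K\,Qg,\alpha,J)$ by $(K,g\alpha,J)$.
\end{enumerate}

\smallskip\noindent\emph{Presentations exist.}
Let $\theta\colon F_0\Rightarrow F_1$ and $\theta'\colon F_1\Rightarrow F_2$, and choose an atlas $U$ of $\cF$. Lemma~\ref{lem:chain} gives a 1-cell $J\colon\cE\to\cF^{[2]}\simeq Q\cP(\Delta U)$. With this $J$ and with $K=K_U$, the 2-cells $e_0\le e_1$, $e_1\le e_2$ and $e_0\le e_2$ simultaneously present $\theta$, $\theta'$ and $\theta'\circ\theta$.

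\smallskip\noindent\emph{Any two presentations of $\theta$ have the same value.}
Call them $(K_j,\alpha_j,J_j)$, for $j=1,2$. Apply Lemma~\ref{lem:cospan} to $K_1$ and $K_2$. By (M1) and (M3), we may assume that both presentations have $\cH=\cP(U)$ and $K_j=K_U$. By (M2), we may assume that $\alpha_j$ is an inequality $a_j\le a'_j$.

Take $n=1$. The rule $A\mapsto(a_jA\le a_j'A)$ defines an ordered functor $c_j\colon\cG_j\to\cP(\Delta U)$. It is a morphism by Lemma~\ref{lem:pseudo}(b), applied to the inverse image functor $\Sh\cG_j\to\cF^{[1]}$ given by $K_U\,Q\alpha_j$. We have $\alpha_j=(e_0\le e_1)c_j$. So by (M3) we may assume that both $\alpha_j$ equal $e_0\le e_1$.

Now the isomorphisms in the $j$th presentation amount to an isomorphism from $K_{\Delta U}J_j$ to the functor $\cE\to\cF^{[1]}$, $X\mapsto\theta_X$. Thus $J_1\cong J_2$ compatibly with them, and the values agree by (M1).

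\smallskip\noindent\emph{The extension.}
Define $R\theta$ to be the common value. An invertible $\theta$ has a presentation with $\alpha$ an identity, so this agrees with the old $R$ on $\bbT_0$. The simultaneous presentations above show that $R$ preserves vertical composition.

Let $(K,\alpha,J)$ present $\theta$. For a 1-cell $N$ into $\cE$, the triple $(K,\alpha,JN)$ presents $\theta N$, so $R(\theta N)=R\theta\,RN$. For a 1-cell $N$ out of $\cF$, Lemma~\ref{lem:cospan} gives $NK\cong K_{U'}Qg$. Then $(K_{U'},g\alpha,J)$ presents $N\theta$, so $R(N\theta)=RN\,R\theta$. Hence $R$ is a pseudofunctor on $\bbT$. The presentation $(1,\alpha,1)$ of $Q\alpha$ shows that $RQ=P$.

This proves that $\Hom(\bbT,\bbB)\to\Hom_{W_0}(\bbS,\bbB)$ is essentially surjective.

\smallskip\noindent\emph{Local equivalence.}
Let $R_1,R_2\colon\bbT\to\bbB$. The pseudonatural transformations $R_1\Rightarrow R_2$ form a full, isomorphism-closed subcategory of the transformations between the restrictions to $\bbT_0$. It consists of those that are natural for all 2-cells. The same holds for $R_1Q$, $R_2Q$ and $\bbS_0$. By \eqref{eq:core}, composition with $Q_0$ is an equivalence between the two larger categories.

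Every 2-cell of $\bbT$ has a presentation, so it is a whiskering of some $Q\alpha$, composed with invertible 2-cells. A transformation on $\bbT_0$ is therefore natural for all 2-cells of $\bbT$ if and only if it is natural for all $Q\alpha$. So the equivalence restricts to the two subcategories. This completes the proof of Theorem~\ref{A}.\qed

\section{The exact Comparison Lemma}

\begin{proof}[Proof of Theorem \ref{D}]
Let $f\colon\Sh\cH\to\Sh\cG$ be induced by $m$. It is localic by Lemma~\ref{lem:localic}. A localic morphism is an equivalence if and only if it is hyperconnected, and $f$ is hyperconnected if and only if
\[
f^*\colon\operatorname{Sub}(X)\to\operatorname{Sub}(f^*X)
\]
is bijective for all $X$ \cite[A4.6]{J}. This map is represented by a map of sheaves $\Omega\to f_*\Omega$, so it suffices to test it on the objects $X=\ell A$.

Every subobject of $\ell A$ is a join of subobjects $\ell A'$ with $A'\le A$. For $I\subseteq{\downarrow}A$, we have $\ell A'\le\bigvee_{A''\in I}\ell A''$ if and only if $A'\lhd I$. The same holds in $\cH$. The map $f^*$ preserves joins and finite meets, and sends $\ell A'$ to $\ell mA'$.

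Condition (E2) says that each $\ell B\le\ell mA$ is the join of the $\ell mA'$ that it contains. It is therefore equivalent to surjectivity.

Injectivity clearly implies (E1). Conversely, assume (E1) for all objects, and let $X,X'\le\ell A$ satisfy $f^*X\le f^*X'$. Let $\ell A'\le X$, and put $I=\{A''\le A' : \ell A''\le X'\}$. Then $f^*(X'\wedge\ell A')=\ell mA'$, so $mA'\lhd m(I)$. By (E1), $A'\lhd I$, so $\ell A'\le X'$. Hence $X\le X'$, and $f^*$ is injective on subobjects.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent\textbf{Theorems \ref{A} and \ref{B} give different maps.}
For a nontrivial group $G$, the geometric morphism from $G$-sets to $\mathbf{Set}$ is not localic. So no zigzag of morphisms of Ehresmann sites induces it. It is induced by the comorphism $G\to1$.

\medskip\noindent\textbf{Left fractions fail in $\Esite$.}
In the localic topos $\mathbf{Set}^{[1]}$, take the atlas $U=(\{0,1\}\to\{0\})$. Its subobject $1=(\{0\}\to\{0\})$ gives a dense functor $w\colon\cP(1)\to\cP(U)$. The two evaluations give morphisms $a,b\colon\cP(U)\to\cP(\{0,1\})$ with $aw\le bw$. The dual of Pronk's axiom BF4 would give a Morita map $v$ and a 2-cell $va\Rightarrow vb$. Its component at $U$ would yield an injection $\{0,1\}\to\{0\}$. So the restriction to invertible 2-cells in the last sentence of Theorem~\ref{A} is necessary.

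\medskip\noindent\textbf{Right fractions fail in $\Ecom$.}
Let $N$ be the poset $\cdots\to2\to1\to0$, in which all nonempty sieves cover. The functor $p$ from $N$ to the one-point site with trivial topology is dense. The identity $a$ and the successor map $b$ are comorphisms $N\to N$ with $pa=pb$. But there is no 2-cell $av\Rightarrow bv$ unless the domain of $v$ is empty, and then $v$ is not a Morita map. So BF4 fails.

\medskip\noindent\textbf{The conditions of \cite{DP} are not necessary.}
Give the poset $\{0<1\}$ the topology in which all nonempty sieves cover. The inclusion of $\{1\}$, with the trivial topology, is a morphism that satisfies (E1) and (E2). It is not locally surjective on objects, since there is no arrow $1\to0$.

\end{document}
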